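\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip,hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\tF}{\widetilde F}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Unique maximizers for grid entropy in the plane --- Hoffman's question for a prescribed weight distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gibbs Free Energy of a directed polymer is the maximum of energy plus grid entropy, and empirical measures along the polymer converge when the maximizer is unique. Uniqueness was known for generic weight distributions. On $\bZ^2$ we prove it for every bounded, non-constant weight distribution at every positive temperature, and for every bounded atomless distribution in last-passage percolation, in each direction where the fluctuation exponent is positive. This includes every direction where the limit shape is not flat to infinite order. Consequently, for each such distribution, Hoffman's question has a positive answer for all external fields outside a set of Hausdorff dimension zero. The proof uses no exact solvability.
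\end{abstract}

\tableofcontents

\section{Introduction}

Hoffman \cite{aim} asked whether the empirical distribution of the weights along a geodesic converges as the endpoint recedes in a fixed direction. Bates \cite{bates} reduced this to the uniqueness of the optimizer in a variational formula. Since convex functions are generically differentiable, he obtained a positive answer for dense families of weight distributions. Gatea \cite{gatea} carried the reduction over to directed polymers by means of grid entropy, a quantity that originates in work of Rassoul-Agha and Sepp\"al\"ainen \cite{ras}. His Theorem D gives convergence under the hypothesis that the maximizer is unique. He closes by asking for a description of the maximizers and whether grid entropy is strictly concave.

Genericity says nothing about a distribution chosen in advance. Martin, Sly and Zhang \cite{msz} settled the question for exponential last-passage percolation (LPP), using its exact solvability. Our aim is to treat an arbitrary bounded distribution in the plane.

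We keep the setting of \cite{gatea}, in dimension two. The edges of $\bZ^2$ carry i.i.d.\ Unif$[0,1]$ labels $U_e$. A north-east path $\pi$ has weight $T(\pi)=\sum_{e\in\pi}\tau(U_e)$ and unnormalized empirical measure $\mu_\pi=\sum_{e\in\pi}\delta_{U_e}$. Throughout the paper we assume:
\begin{quote}
$\tau:[0,1]\to\bR$ is bounded, measurable and not a.e.\ constant, and $\beta\in(0,\infty]$. If $\beta=\infty$, the law of $\tau(U_e)$ has no atoms.
\end{quote}
The free energy and polymer measure of a finite family $\Pi$ of paths are
\[
F(\Pi)=\beta^{-1}\log\sum_{\pi\in\Pi}e^{\beta T(\pi)},\qquad Q_\Pi(\pi)=e^{\beta(T(\pi)-F(\Pi))}.
\]
For $\beta=\infty$ these are the maximal weight and the uniform measure on maximizers. We write $F(u,v)$ and $Q_{u,v}$ for the family of paths $u\to v$. The shape function $g(\xi)=\lim n^{-1}F(0,\lfloor n\xi\rfloor)$ exists a.s. It is concave, homogeneous and continuous on $\bR^2_{\ge0}$ \cite{martin,ras,grs}. The variational formula \cite[Theorem C and Section 5]{gatea}, which follows \cite{ras,bates}, reads
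\begin{equation}\label{var}
g(q)=\max_{\nu\in\mathcal R^q}\big[\langle\tau,\nu\rangle+\beta^{-1}\|(q,\nu)\|\big].
\end{equation}
Here $\|(q,\nu)\|$ is grid entropy, the exponential growth rate of the number of paths $0\to\lfloor nq\rfloor$ with $\frac1n\mu_\pi$ close to $\nu$, and $\mathcal R^q$ is the set where it is finite. Neither depends on $\tau$, and \eqref{var} holds for all bounded measurable $\tau$.

A \emph{direction} is a vector $q\in\bR^2_{>0}$ with $q_1+q_2=1$. It is \emph{dual} to a field $h\in\bR$ if it attains
\[
g^*(h)=\max\{g(\xi)+h\xi_1:\ \xi\in\bR^2_{\ge0},\ \xi_1+\xi_2=1\}.
\]
By concavity, every direction is dual to some field. The point-to-level polymer in field $h$ is the polymer on all length $n$ paths from $0$, with $h$ added to each horizontal weight. The fluctuation exponent in direction $q$ is
\[
\chi(q)=\limsup_{n\to\infty}\frac{\log\bE|F(0,\lfloor nq\rfloor)-ng(q)|}{\log n}.
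\]
Its predicted value is $1/3$. We only need it to be positive.

\begin{maintheorem}\label{A}
Let $q$ be a direction with $\chi(q)>0$, and let $f:[0,1]\to\bR$ be bounded and measurable.
\begin{enumerate}
\item Formula \eqref{var} has a unique maximizer $\nu_q$. The value of $g(q)$ for the weights $\tau+\lambda f$ is differentiable at $\lambda=0$, with derivative $\langle f,\nu_q\rangle$.
\item Sample $\pi_n$ from $Q_{0,\lfloor nq\rfloor}$, so that $\pi_n$ is the geodesic when $\beta=\infty$. Then a.s.\ $\frac1n\mu_{\pi_n}\Rightarrow\nu_q$ and $\frac1n\langle f,\mu_{\pi_n}\rangle\to\langle f,\nu_q\rangle$.
\item If $q$ is dual to $h$, then no other direction is, and (ii) also holds for the point-to-level polymer in field $h$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
For $\beta<\infty$, part (i) shows that grid entropy is strictly concave at $\nu_q$. That is, if $\nu_q=\frac12(\nu+\nu')$ with $\nu\ne\nu'$, then $2\|(q,\nu_q)\|>\|(q,\nu)\|+\|(q,\nu')\|$.
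\end{remark}

The next theorem verifies the hypothesis. Say that $g$ is \emph{infinitely flat} at $q$ if
\[
\kappa_q(u):=2g(q)-g(q+(u,-u))-g(q-(u,-u))
\]
is $O(u^a)$ as $u\downarrow0$ for every $a$.

\begin{maintheorem}\label{B}
\begin{enumerate}
\item[]
\item If $g$ is not infinitely flat at $q$, then $\chi(q)>0$.
\item For every $\tau$ and $\beta$ as above there is a set $\mathcal N\subset\bR$ of Hausdorff dimension zero such that each $h\notin\mathcal N$ has a unique dual direction, and all conclusions of Theorem \ref{A} hold in that direction.
\end{enumerate}
\end{maintheorem}

\begin{remark}
Part (ii) is unconditional. It shows that every interval of directions on which $g$ is not affine contains one where Hoffman's question has a positive answer. Convexity alone cannot give this, since a convex function of $(\tau,h)$ can have a kink along the whole line $\{\tau\}\times\bR$.
\end{remark}

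\begin{remark}
The statement one would most like is Theorem \ref{A} in every direction. We do not prove this. Infinitely flat directions are expected not to exist, but we cannot exclude that a given direction, such as the diagonal, is one of them.
\end{remark}

The idea of the proof is as follows. Two different maximizers would produce two long polymers whose local statistics differ in almost every window. We cut both environments and insert the same block, which contains two favourable regions that we call gates. The probability of the gates is bounded below uniformly in the scale, so the local statistics survive the insertion. Both polymers must use both gates, and the van den Berg--Kesten (BK) inequality makes them meet in each. Between the two meetings their statistics cannot differ.

Forcing a geodesic through a favourable region by modifying the environment goes back to van den Berg and Kesten \cite{bk93}. Basu, Sarkar and Sly \cite{bss} forced coalescence on the natural scale in solvable models, and coalescence also drives \cite{msz}. Those two papers rely on integrable tail estimates. We replace these by a selection of good scales, in the spirit of Basu, Sidoravicius and Sly \cite{bsis}. Theorem \ref{B}(i) is a variant of the bounds of Wehr--Aizenman \cite{wa} and Newman--Piza \cite{np}, and we claim no novelty for its method.

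Section \ref{s2} collects general estimates. In Section \ref{s3} we show that, at good scales, the free energy exceeds the limit shape by a fixed fraction of its fluctuation with probability bounded below. Section \ref{s4} builds the gates and rules out two phases. Section \ref{s5} deduces Theorems \ref{A} and \ref{B}, and Section \ref{s6} describes what remains open.

\section{Preliminaries}\label{s2}

\subsection{Centred Free Energies}

By rescaling $\tau$ we may assume $\beta\in\{1,\infty\}$. Fix a direction $q$ and a field $h$ to which it is dual. From now on $T$, $F$ and $Q$ refer to the \emph{centred} weights
\[
\tau(U_e)+h\mathbf 1\{e\text{ is horizontal}\}-g^*(h),
\]
and $b$ is a bound on their absolute value. Centring leaves $Q_{u,v}$ unchanged and subtracts $ng(q)+O(1)$ from $F(0,\lfloor nq\rfloor)$.

For sets of vertices $S,A,A'$, let $F_S(A,A')$ be the free energy of the paths in $S$ from $A$ to $A'$. A path with no edges has weight $0$, and $F(\emptyset)=-\infty$. Free energy is superadditive under concatenation. For $0<s\le1$,
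\begin{equation}\label{union}
F\Big(\bigcup_{i\le k}\Pi_i\Big)\le\max_iF(\Pi_i)+\beta^{-1}\log k,\qquad e^{sF(\bigcup\Pi_i)}\le\sum_ie^{sF(\Pi_i)}.
\end{equation}

The \emph{level} of $z$ is $|z|=z_1+z_2$ and its \emph{offset} is $x(z)=z_1-q_1|z|$. Left and right refer to the offset. A step changes the offset by less than $1$, and the offsets on a level are spaced by $1$. Two paths cannot change order without sharing a vertex. An \emph{axis point} is a $z\in\bZ^2$ with $|z|\ge0$ and $|x(z)|<1$; it lies in $\bZ^2_{\ge0}$. The reflections $u\mapsto z-u$ preserve the law of the weights and reverse paths.

Let $F_t$ be the free energy of all length $t$ paths from $0$. Put
\[
c(z)=-\bE F(0,z),\qquad\Delta(z)=\bE F(0,z)^-,\qquad\cE(t)=\max\{\Delta(z):z\text{ an axis point},\ |z|\le t\}.
\]
Both $c$ and $\Delta$ are subadditive, and infinite off $\bZ^2_{\ge0}$. The centring gives $c\ge0$, and $c(z)=o(|z|)$ along axis points.

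If the paths of $\Pi$ run between two fixed levels at distance $t$, then the Azuma--Hoeffding inequality, applied one level at a time, gives
\begin{equation}\label{azuma}
\bE e^{s(F(\Pi)-\bE F(\Pi))}\le e^{s^2b^2t/2}\qquad(s\in\bR).
\end{equation}
The next two lemmas include rates of convergence in the manner of Alexander \cite{alex}. We obtain them from fractional moments, as in \cite{cv}.

\begin{lemma}\label{rate}
Consider any independent edge weights bounded by $b$ whose law depends only on the orientation of the edge. Then $F_t/t$ converges a.s.\ to a constant $\Phi$, and
\[
t\Phi-C(b)t^{2/3}\le\bE F_t\le t\Phi .
\]
For the centred weights, $\Phi=0$.
\end{lemma}

\begin{proof}
Let $\mathcal F_t$ be generated by the edges below level $t$. By Jensen's inequality,
\begin{equation}\label{jensen}
\bE[F_{t+t'}\mid\mathcal F_t]\ge F_t+\bE F_{t'}.
\end{equation}
So $\bE F_t$ is superadditive. With \eqref{azuma} this gives the limit and the upper bound. Splitting paths at multiples of $t$ and using \eqref{union} and \eqref{azuma},
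\[
e^{s\bE F_{kt}}\le\bE e^{sF_{kt}}\le\big((t+1)e^{s\bE F_t+s^2b^2t/2}\big)^k .
\]
Take $s=t^{-1/2}$ and $k\to\infty$ to get the lower bound. For the centred weights, $\Phi\le0$ follows from $c\ge0$, \eqref{union} and \eqref{azuma}, and $\Phi\ge0$ holds because $c=o(t)$ at axis points.
\end{proof}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[]
\item We have $c(z)\le\Delta(z)\le c(z)+\cE(|z|)$. For $y>0$,
\begin{equation}\label{max}
\bP\Big(\max_{|u|\le t}F(0,u)\ge y\Big)\le\frac{2\cE(t)}y .
\end{equation}
By reflection, the same holds for paths into a fixed point.
\item Let $x(z)\ne0$. If $|z'|\ge|z|$ and $x(z')$ lies between $0$ and $x(z)$, then
\begin{equation}\label{conv}
\Delta(z')\le3\cE(|z'|)+\frac{|x(z')|+1}{|x(z)|}\,c(z).
\end{equation}
\item $\cE(t)\le Ct^{2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\bE F_t\le0$ and $F_t\ge F(0,z)$ for $|z|=t$, we have $\bE F_t^+\le\bE F_t^-\le\cE(t)$. This gives the first claim. By \eqref{jensen}, $F(0,u)\le\bE[F_t\mid\mathcal F_{|u|}]+\cE(t)$. Doob's inequality now gives \eqref{max} for $y\ge2\cE(t)$, and it is trivial otherwise.

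(ii) Let $d=(1,-1)$. Paths $0\to z+d$ and $d\to z$ must meet. Exchanging their tails at the first meeting shows that
\[
F(0,z+d)+F(d,z)\le F(0,z)+F(d,z+d).
\]
Taking expectations, $c$ is convex along each level.

Say $x(z)>0$. On level $|z|$ choose $z_0$ with offset in $(-1,0]$ and $z''$ with offset in $(x(z')-1,x(z')]$. Convexity gives $c(z'')\le c(z_0)+\frac{x(z')+1}{x(z)}c(z)$. Both $z_0$ and $z'-z''$ are axis points, so subadditivity and (i) give \eqref{conv}.

(iii) Interpolate $c$ linearly on level $t$ and let $c_0$ be its value at offset $0$. Some axis point $z_t$ of that level has $c(z_t)\le c_0$. By convexity, there is $a$ with $c(z)\ge c_0+ax(z)$ on the whole level. For an axis point $z$ of level $kt$, splitting as in Lemma \ref{rate} gives
\[
e^{-sc(z)}\le(t+1)^ke^{k(s^2b^2t/2-sc_0)+s|a|}.
\]
With $s=t^{-1/2}$ and $k\to\infty$ we get $c_0\le Ct^{2/3}$. Every axis point of level $t+\lceil2/\min q_i\rceil$ can be reached from $z_t$, at bounded cost. Finally, $\Delta(z)\le c(z)+C\sqrt{|z|}$ by \eqref{azuma}.
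\end{proof}

\subsection{Attaching and Restarting Paths}

The first lemma is a two-sided form of Ottaviani's inequality. It lets us attach paths to endpoints that depend on the environment.

\begin{lemma}\label{attach}
For finitely many pairs $(u,v)$ with $|u|\le|v|$, let $G_{u,v}$ be an event determined by the edges between levels $|u|$ and $|v|$. Let $I_u$ be determined by the edges below level $|u|$, and $I'_v$ by the edges above level $|v|$. If all $I_u$ and $I'_v$ have probability at least $p$, then
\[
\bP\Big(\bigcup_{u,v}I_u\cap G_{u,v}\cap I'_v\Big)\ge p^2\,\bP\Big(\bigcup_{u,v}G_{u,v}\Big).
\]
\end{lemma}

\begin{proof}
Reveal the levels upwards, and stop at the first one containing a $v$ for which some $G_{u,v}$ occurs. The event $I'_v$ is independent of what was revealed, so $\bP(\bigcup G_{u,v}\cap I'_v)\ge p\,\bP(\bigcup G_{u,v})$. The event $G_{u,v}\cap I'_v$ is determined above level $|u|$, so we can repeat the argument downwards.
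\end{proof}

The second lemma turns a lower bound that holds with positive probability into one that holds in mean. It applies to any independent weights bounded by $b$.

\begin{lemma}\label{restart}
Let $A,A'\subset S$ be finite and $\eta\ge b+\log|S|$. Suppose that, with probability at least $p$,
\begin{equation}\label{good}
F_S(A,A')\ge-\eta,\qquad F_S(A,u)\le\eta\ \text{ and }\ F_S(u,A')\le\eta\quad\text{for all }u\in S.
\end{equation}
Then $\bE F_S(A,A')^-\le6\eta/p$.
\end{lemma}

\begin{proof}
Fix $y\ge0$. Going up level by level, call $u\in S$ \emph{$y$-alive} if the paths in $S$ from $A$ to $u$ whose earlier vertices are all $y$-alive have free energy at least $-y$. Points of $A$ are $y$-alive, and the set of $y$-alive points grows with $y$. Let $D_y$ be the event that no point of $A'$ is $y$-alive. It contains $\{F_S(A,A')<-y\}$.

This procedure reads only the edges leaving $y$-alive points. Resample those edges. The new environment has the original law and is independent of what was read. So with probability at least $p\,\bP(D_y)$, the event $D_y$ occurs and the new environment satisfies \eqref{good}. We show that $D_{y+6\eta}$ then fails.

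Let $Z(u)$ be the free energy of the paths in $S$ from $u$ to $A'$ with no $y$-alive vertex. It is the same in both environments, so $Z\le\eta$. In the new environment, split the paths from $A$ to $A'$ one step after their last $y$-alive vertex. By \eqref{good}, some successor $u$ of a $y$-alive point has $Z(u)\ge-2\eta-\log|S|$.

In the original environment, consider the paths from $A$ to $A'$ through $u$ that are $y$-alive before $u$ and nowhere else. Their free energy is at least $-y-b+Z(u)\ge-y-3\eta$. On $D_{y+6\eta}$ we could split them at their first vertex that is not $(y+6\eta)$-alive. This would bound their free energy by $-y-6\eta+\max Z+\log|S|\le-y-4\eta$, a contradiction.

Hence $\bP(D_{6k\eta})\le(1-p)^k$. Summing over $k\ge0$ finishes the proof.
\end{proof}

Take $A=\{0\}$, $A'=\{z\}$, $S$ the rectangle between them and $\eta=8R/p$. Using \eqref{max} twice, we find that for $R\ge\cE(|z|)+b+2\log(|z|+1)$,
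\begin{equation}\label{mean}
\bP(F(0,z)\ge-R)\ge p\quad\Longrightarrow\quad\Delta(z)\le96R/p^2 .
\end{equation}

\subsection{Disjoint Occurrence}\label{sBK}

We use the BK inequality \cite{bk85,agh} in the following form. Let $\mathcal A,\mathcal A'$ be increasing Borel events in finitely many independent real variables. Then the probability that they are certified by disjoint sets of variables is at most $\bP(\mathcal A)\bP(\mathcal A')$.

A large free energy is not certified by a single path, which is an obstacle at positive temperature; see \cite{ghz}. For our purposes the classical Gumbel-max identity removes it. If $\beta=1$ and $(\gamma_\pi)_{\pi\in\Pi}$ are independent standard Gumbel variables, then, given the weights, the maximizer of $T(\pi)+\gamma_\pi$ has law $Q_\Pi$. The maximum is $F(\Pi)$ plus a standard Gumbel variable.

\section{Exceeding the Limit Shape}\label{s3}

\subsection{Good Scales and the Plan}

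In Sections \ref{s3} and \ref{s4} we assume $\chi(q)>0$. Since $\bE|F(0,\lfloor nq\rfloor)|\le2\cE(n)$, we can fix $\alpha\in(0,2/3)$ such that $\cE(t)t^{-\alpha}$ is unbounded. The next lemma is the usual construction of P\'olya peaks.

\begin{lemma}\label{peaks}
There are infinitely many integers $\ell$, called \emph{good scales}, such that $\sigma:=\cE(\ell)$ satisfies
\[
\sigma\ge\ell^\alpha,\qquad\cE(\theta\ell)\le\max(\theta^\alpha,\theta^{3/4})\,\sigma\quad\text{for all }\theta>0.
\]
\end{lemma}

\begin{proof}
Take a large $k$ at which $\cE(t)t^{-\alpha}$ sets a record of at least $1$. By Lemma \ref{basic}(iii), some $\ell\ge k$ maximizes $\cE(t)t^{-3/4}$ over $t\ge k$. This gives the bound for $\theta\ell\ge k$, and in particular $\sigma\ell^{-\alpha}\ge\cE(k)k^{-\alpha}$. The record property gives the rest.
\end{proof}

From now on $\ell\to\infty$ through good scales, and statements are meant for large $\ell$ with all other parameters fixed. Powers of $\log\ell$ are $o(\sigma)$. The goal of this section is the following.

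\begin{theorem}\label{gain}
There is $\eps_0>0$ such that, for infinitely many good scales, some axis point $z$ with $|z|\le\ell/\eps_0$ satisfies
\[
\bP(F(0,z)\ge\eps_0\sigma)\ge\eps_0 .
\]
\end{theorem}

We first find the transversal scale that goes with $\ell$ and $\sigma$. We then argue by contradiction. If no gain is possible, the rescaled model resembles first-passage percolation with non-negative costs. Its time constant is zero, so crossings of almost no cost cannot be rare. Lemma \ref{restart} makes them typical, and this contradicts the definition of $\sigma$.

\subsection{The Transversal Scale}

\begin{definition}
A path $u\to v$ is \emph{efficient} if all its vertices $o\le o'$ satisfy
\[
F(u,o)+F(o,o')+F(o',v)\ge F(u,v)-\log^2\ell .
\]
\end{definition}

If $|v-u|=O(\ell)$, a union bound over $o,o'$ shows that inefficient paths have $Q_{u,v}$-mass $o(1)$, uniformly in the environment. So if all efficient paths stay in $S$, then $F_S(u,v)\ge F(u,v)-1$.

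The next lemma says that a sideways move which is affordable in a long time is, in part, affordable in a short time.

\begin{lemma}\label{cross}
Let $J,K\ge1$ be integers, $L=J\ell$, $|z|\le L$, $R\ge\cE(L)+\Delta(z)$ and $w\ge3K$. Suppose that, with probability at least $p$, some efficient path $0\to z$ reaches $\{x\ge w\}$. Then there is $z'$ with
\[
|z'|=\lceil L/K\rceil,\qquad x(z')\ge\frac w{3K},\qquad c(z')\le C(K,p)R .
\]
The same holds with $-x$ in place of $x$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $K$ and $p$. Put $r=\lceil L/K\rceil$ and $a=w/(3K)$. For $0\le i\le3K$ and $0\le j<K$, let $P_{ij}$ be the point of level $jr$ with offset in $[ia,ia+1)$. Let $\pi_{ij}$ be an efficient path from $P_{ij}$ to its translate by a fixed axis point of level $r$.

By \eqref{max} and Markov's inequality, the following holds with probability at least $p/2$ if $C$ is large. The path $\pi$ in the hypothesis exists, and $F(o,o')\ge-CR$ whenever $o\le o'$ both lie on $\pi$ or both lie on one $\pi_{ij}$.

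Let $m_j$ be the maximal offset of $\pi$ up to level $jr$, truncated at $w$. For some $j$ we have $m_{j+1}\ge m_j+3a$. Take $i=\lceil m_j/a\rceil$ and $P=P_{ij}$. On level $jr$ the path $\pi$ is weakly left of $P$, and within $r$ more steps it reaches a first vertex $v$ with $x(v-P)\ge a$. If $\pi_{ij}$ also reaches that offset, let $u$ be its first such vertex. Otherwise $\pi$ meets $\pi_{ij}$ before $v$, and we let $u=v$. In both cases
\[
|u-P|\le r,\qquad a\le x(u-P)<a+1,\qquad F(P,u)\ge-2CR .
\]
By translation invariance, such a $u$ exists for $P=0$ with probability at least $p/(8K^2)$.

Let $z'$ have level $r$ and offset in $[a,a+1)$. For every possible $u$, the vector $z'-u$ is an axis point, so $\bP(F(u,z')\ge-2R)\ge\frac12$. Lemma \ref{attach} and \eqref{mean} finish the proof.
\end{proof}

\begin{definition}
Let $W$ be the largest integer such that $c(z)\le5\sigma$ whenever $|z|=\ell$ and $|x(z)|\le W$. Let $w(J,\eps)$ be the least integer $w\ge W$ such that, for each axis point $z$ with $|z|\le J\ell$, with probability at least $1-\eps$ all efficient paths $0\to z$ stay in $\{|x|\le w\}$.
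\end{definition}

\begin{lemma}\label{width}
\begin{enumerate}
\item[]
\item $\sigma\le CW$. For each integer $k\ge1$ there are $z^\pm$ with $|z^\pm|=2k\ell$, $\pm x(z^\pm)\ge kW$ and $c(z^\pm)\le10k\sigma$.
\item For $a\ge2$ there is no pair $z^\pm$ with $|z^\pm|\le\ell$, $\pm x(z^\pm)\ge aW$ and $c(z^\pm)\le a\sigma$.
\item For $0<\theta\le\frac13$ there is $\delta\in(0,\theta)$ such that $\Delta(z)\le10\theta^\alpha\sigma$ whenever $\theta\ell\le|z|\le3\theta\ell$ and $|x(z)|\le\delta W$.
\item $w(J,\eps)\le C(J,\eps)W$. There are $z^\pm$ with $|z^\pm|\le J\ell$, $\pm x(z^\pm)\ge w(J,\eps)/4$ and $c(z^\pm)\le C(\eps)J^{3/4}\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A point $z$ of level $\ell$ with $|x(z)|=o(\ell)$ is reached from an axis point in $C(|x(z)|+1)$ steps. Hence $c(z)\le\sigma+C(|x(z)|+1)$, and so $W\ge\sigma/C$. Let $z_0^\pm$ be the points of level $\ell$ with $\pm x\in(W-1,W]$, and take $z^\pm=2kz_0^\pm$.

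(ii) Otherwise \eqref{conv} would give $c(z)\le5\sigma$ for $|z|=\ell$ and $|x(z)|\le W+1$.

(iii) Apply Lemma \ref{cross} to $z_0^\pm$ with $J=p=1$, $w=W-1$, $R=7\sigma$ and $K=\lceil2/\theta\rceil$. Then \eqref{conv} gives $\Delta(z)\le3(3\theta)^\alpha\sigma+C(\theta)(\delta+1/W)\sigma$ for small $\delta$.

(iv) Write $w=w(J,\eps)$. If $w=W$, use $z_0^\pm$. Otherwise, for some axis point $z$ with $|z|\le J\ell$, an efficient path leaves $\{|x|\le w-1\}$ with probability more than $\eps$. By the reflection $u\mapsto z-u$, each of the sets $\{\pm x\ge w-2\}$ is reached with probability at least $\eps/2$. Apply Lemma \ref{cross} with $R=2J^{3/4}\sigma$. Taking $K=1$ gives the second claim. Taking $K=J$ and using (ii) gives the first.
\end{proof}

The \emph{rescaled position} of $z$ is $\hat z=(|z|/\ell,\,x(z)/W)$. In the rest of this section, squares, bounded regions and distances refer to rescaled positions and the sup norm.

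\begin{lemma}\label{pin}
For each $\eps>0$ and all small enough $\delta>0$ the following holds. If $A,A'$ are squares of side $\delta$, there is $z$, with $\hat z$ within $\eps$ of the vector from the centre of $A$ to the centre of $A'$, such that for all $y$,
\[
\bP(F(0,z)\ge y-\eps\sigma)\ge(1-\eps)\,\bP\Big(\max_{u\in A,\,v\in A'}F(u,v)\ge y\Big).
\]
\end{lemma}

\begin{proof}
Take $\theta$ small and $\delta$ as in Lemma \ref{width}(iii). Shift the centres of $A$ and $A'$ by $(-2\theta,0)$ and $(2\theta,0)$, and round them to lattice points $P,P'$. For $u\in A$ and $v\in A'$, each of $F(P,u)$ and $F(v,P')$ is at least $-\theta^{\alpha/2}\sigma$ with probability at least $1-10\theta^{\alpha/2}$. Apply Lemma \ref{attach} and put $z=P'-P$.
\end{proof}

\subsection{Proof of Theorem \ref{gain}}

Suppose the theorem is false. To avoid repeated subsequences, we take limits along a fixed free ultrafilter on the good scales. ``Most $\ell$'' means a set in this ultrafilter.

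\textbf{Claim 1}: There is $\vartheta\in\bR$ such that $\tF(u,v):=F(u,v)-\vartheta\sigma\,x(v-u)/W$ satisfies, for every bounded region $S$,
\begin{equation}\label{nogain}
\sigma^{-1}\max_{u,v\in S}\tF(u,v)\to0\quad\text{in probability}.
\end{equation}

\emph{Proof of Claim 1.} Call $(t,\xi,y)$ \emph{attainable} if, for each $\delta>0$, there are points $z=z(\ell)$ with $\hat z$ within $\delta$ of $(t,\xi)$ and $\lim\bP(F(0,z)\ge(y-\delta)\sigma)>0$. We need three properties.
\begin{enumerate}[label=(\alph*)]
\item Attainable triples are closed under limits. By concatenation and independence, they are closed under addition.
\item For each $k$ there is $C_k$ such that $(2k,\xi,-C_k)$ is attainable for all $|\xi|\le k$. This follows from Lemma \ref{width}(i), \eqref{conv} and Markov's inequality.
\item If $(t,0,y)$ is attainable, then $y\le0$. Otherwise Lemma \ref{width}(iii) would let us append a cheap independent path to an axis point, and the theorem would hold.
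\end{enumerate}
Let $(t,\xi,y)$ and $(t',-\xi',y')$ be attainable, with $\xi,\xi'>0$. Add $\lfloor n/\xi\rfloor$ copies of the first to $\lfloor n/\xi'\rfloor$ copies of the second, and cancel the bounded remaining offset using (b). Letting $n\to\infty$ in (c) gives $y/\xi+y'/\xi'\le0$. So $\vartheta:=\sup y/\xi$, taken over attainable triples with $\xi>0$, is finite. Moreover $y\le\vartheta\xi$ for every attainable triple.

Suppose the maximum in \eqref{nogain} exceeds $\eta\sigma$ with positive limiting probability, for some $\eta>0$. Cover $S$ by finitely many small squares. The same is then true with $u,v$ restricted to some pair of squares. Apply Lemma \ref{pin} and take a limit point as $\eps\to0$. This produces an attainable triple $(t,\xi,\vartheta\xi+\eta)$, a contradiction. $\square$

The function $\tF$ is itself a free energy. Its edge weights are bounded uniformly in $\ell$, because $\sigma\le CW$, so Lemma \ref{restart} applies to it. So does Lemma \ref{pin}, because $(F-\tF)/\sigma$ is linear in the rescaled displacement.

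Call $(t,\xi)$ \emph{free} if, for each $\delta>0$ and most $\ell$, some $z$ with $\hat z$ within $\delta$ of $(t,\xi)$ has $\bP(\tF(0,z)\ge-\delta\sigma)\ge1-\delta$. Free vectors are closed under limits and addition.

\textbf{Claim 2}: For $0<\theta\le1$ there is a free vector with $\max(t,|\xi|)=\theta$ and $\xi\le0$. There is also one with $\max(t,|\xi|)=\theta$ and $\xi\ge0$.

\emph{Proof of Claim 2.} The two statements are proved alike, and we treat the first. We use path counting of the kind Kesten \cite{kesten} used to show that time constants are positive.

Fix a small $\delta>0$ and tile the plane by squares of side $\delta$. Let $z$ be an axis point of level $J\ell$. Cut a path $0\to z$ each time its distance from the previous cut first reaches $\theta$. This gives $N\ge J/3$ complete pieces and one remainder. Call a complete piece \emph{left} if its rescaled offset increases by at most $\delta$. The increments of the complete pieces are at least $-2$ and sum to at most $2$. So for large $J$, at least $\delta N/4$ pieces are left.

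Let $\tF^{\rm loc}(u,v)$ count only paths that stay within distance $2$ of $u$. Given $\eta>0$, call $(u,v)$ \emph{cheap} if $\tF^{\rm loc}(u,v)\ge-\eta\sigma$. Call a pair of squares left if it can contain the endpoints of a left piece. We show that there is $p=p(\delta)>0$ with this property: for every $\eta>0$ and most $\ell$, some left pair of squares contains a cheap pair of points with probability more than $p$.

Suppose this fails for some $\eta$. Then $k$ prescribed left pairs of squares contain cheap pairs, on successive non-overlapping ranges of levels, with probability at most $p^k$. To see this, stop at the first level where the next cheap pair is completed. There are at most $(C\delta^{-2})^N$ ways to choose the squares of the cuts and a subset of the pieces. Choose $p$ so that
\[
\sum_{N\ge1}(C\delta^{-2})^Np^{\delta N/8}\le\tfrac1{10}.
\]
With probability at least $0.9$, every path then has at least $\delta N/8$ pieces whose endpoints are not cheap.

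By Lemma \ref{width}(iv), with probability at least $0.9$ we may restrict to paths in a bounded region at a cost of $1$. By \eqref{nogain}, every piece there contributes at most $o(\sigma)$. There are at most $(J\ell+1)^{2N}$ choices of $N$ cut points, which costs a further $o(\sigma)$ per piece. Hence
\[
\bP\big(\tF(0,z)\le-\eta\delta J\sigma/30\big)\ge\tfrac12 .
\]
Since $\tF(0,z)=F(0,z)+O(1)$, this contradicts $\Delta(z)\le J^{3/4}\sigma$ for large $J$.

Now let $A,A'$ be a left pair with the stated property, and let $S$ consist of the points within distance $3$ of $A$. By \eqref{nogain} and translation invariance, \eqref{good} holds for $\tF$, with tolerance $\eta\sigma$, with probability at least $p/2$. Lemma \ref{restart} gives $\bE\tF_S(A,A')^-\le12\eta\sigma/p$. Since $p$ does not depend on $\eta$, we can take $\eta$ so small that
\[
\bP\Big(\max_{u\in A,\,v\in A'}\tF(u,v)\ge-\delta\sigma\Big)\ge1-\delta .
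\]
Apply Lemma \ref{pin}, take the limit of $\hat z$ in $\ell$, and then take a limit point as $\eps,\delta\to0$. This is the required free vector. $\square$

\textbf{Conclusion.} Suppose first that, for some $\theta$, both vectors in Claim 2 have $t=0$. Then $(0,\pm k\theta)$ are free for all $k$. So there are $z^\pm$ of level at most $\ell$, with rescaled offsets close to $\pm k\theta$, such that
\[
\bP\big(F(0,z^\pm)\ge(\pm\vartheta k\theta-1)\sigma\big)\ge\tfrac12 .
\]
Since $k$ is arbitrary, \eqref{max} forces $\vartheta=0$. Then \eqref{mean} gives $c(z^\pm)\le C\sigma$ with $C$ independent of $k$. This contradicts Lemma \ref{width}(ii).

So for each $\theta$ one of the two vectors has $t>0$. If one has $\xi=0$, take its multiples. Otherwise add them one at a time, always moving the offset towards or across zero. Either way we get free vectors with $|\xi|\le\theta$ whose first coordinates increase to infinity in steps of at most $\theta$. Letting $\theta\to0$ shows that $(t,0)$ is free for every $t\ge0$.

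By Lemma \ref{peaks}, $\sigma=\Delta(z_*)$ for an axis point $z_*$ of level exactly $\ell$. Use the free vector $(1-2\theta,0)$ with $\theta$ small, followed by Lemma \ref{width}(iii). For most $\ell$ this gives $\tF(0,z_*)\ge-\sigma/200$ with probability at least $0.9$. By Lemma \ref{width}(iv) and \eqref{nogain}, condition \eqref{good} then holds for $\tF$ with probability at least $\frac12$. Here $A=\{0\}$, $A'=\{z_*\}$, the region $S$ is bounded and the tolerance is $\sigma/100$. Lemma \ref{restart} gives $\sigma\le0.12\,\sigma+O(1)$, which is absurd. \qed

\section{Uniqueness of the Phase}\label{s4}

\subsection{The Two Phases}

Let $f_e$ be a measurable function of the label and orientation of $e$, with $|f_e|\le1$, and let $f(\pi)=\sum_{e\in\pi}f_e$. A superscript $\lambda$ refers to the weights $T+\lambda f$. The function $\Phi(\lambda)=\lim F^\lambda_n/n$ is convex and $1$-Lipschitz, with $\Phi(0)=0$. Write $d_\pm=\Phi'(0\pm)$.

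\begin{theorem}\label{diff}
If $\chi(q)>0$, then $d_-=d_+$.
\end{theorem}

We start by showing that each of $d_\pm$ is the average of $f$ over a typical window of a long polymer. Let $\Gamma[i,j]$ denote the part of a path $\Gamma$ between levels $i$ and $j$.

\begin{lemma}\label{pure}
Let $B,N,j_0\ge0$ be integers with $j_0+B\le N\le5B$ and $B$ large, and let $0<\lambda\le B^{-2}$. There are integers $0\le k\le n\le\lambda^{-7}$ such that $\bE F^\lambda_{n+N}-\bE F^\lambda_n\le1$ and the point-to-level polymer $\Gamma$ of length $n+N$, with weights $T+\lambda f$, satisfies
\[
\bE\big|B^{-1}f(\Gamma[k+j_0,\,k+j_0+B])-d_+\big|=o(1).
\]
The error tends to $0$ as $B\to\infty$, uniformly in the other parameters. The same holds with $-\lambda$ and $d_-$.
\end{lemma}

\begin{proof}
Let $n_0=\lceil\lambda^{-6}\rceil$. By Lemma \ref{rate}, $\bE F^\lambda_{n_0+n_0N}-\bE F^\lambda_{n_0}\le n_0N\lambda+Cn_0^{2/3}\le n_0$. So the first inequality holds for some $n=n_0+iN$ with $0\le i<n_0$. Put $n'=n+N$. By Jensen's inequality and Lemma \ref{rate},
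\begin{equation}\label{lowermean}
\bE f(\Gamma)\ge\lambda^{-1}(\bE F^\lambda_{n'}-\bE F_{n'})\ge n'(d_+-C\lambda).
\end{equation}

Given $\delta>0$, fix $\lambda'\in(0,1]$ with $\Phi(\lambda')\le\lambda'(d_++\delta)$. Split $[0,n']$ into windows of length $B$ and at most two shorter ones at the ends. For a path with pieces $\pi_i$ of lengths $t_i$, put
\[
V(\pi)=\sum_i\big(f(\pi_i)-(d_++\delta)t_i\big)^+ .
\]
Let $\widehat F$ be the free energy for the weight $T+\lambda'V$. Across one window of length $t$,
\[
e^{s\widehat F(u,v)}\le e^{sF(u,v)}+e^{s(F^{\lambda'}(u,v)-t\Phi(\lambda'))}.
\]
For $s=B^{-1/2}$ the right side has bounded mean, by \eqref{azuma} and Lemma \ref{rate}. Summing over the endpoints of the windows gives
\[
\bE\widehat F_{n'}\le\sqrt B\,(n'/B+2)\log(CB)=o(n').
\]
On the other hand, Jensen's inequality gives $\bE\widehat F_{n'}\ge\bE F^\lambda_{n'}+\lambda'\bE V(\Gamma)-\lambda n'$. Hence $\bE V(\Gamma)=o(n')$.

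Average this over the $B$ shifts of the windows. If $j$ is uniform on $\{0,\dots,n'-B\}$ and $\bar f=B^{-1}f(\Gamma[j,j+B])$, we get $\bE(\bar f-d_+-\delta)^+\to0$ for every $\delta>0$. By \eqref{lowermean}, $\bE\bar f\ge d_+-o(1)$. Therefore $\bE|\bar f-d_+|\to0$. Since $N=o(n)$, we can choose a suitable $j$ of the form $k+j_0$ with $0\le k\le n$. For $d_-$, replace $f$ by $-f$.
\end{proof}

\subsection{Gates}

From now on $\ell$ runs through the scales given by Theorem \ref{gain}. Fix $\eps=10^{-8}$. We will choose a large constant $K$, then a large integer $J$, and finally let $\ell\to\infty$. Constants $C$ do not depend on $K$, $J$, $\ell$ or the integer $m$ below. Put
\[
L=J\ell,\qquad R=J^{3/4}\sigma\ge\cE(L).
\]
Let $z$ be the point in Theorem \ref{gain}. By Lemma \ref{width}(iv) there is an integer $a_0$ such that, with probability at least $\eps_0/2$, the paths $0\to z$ in $\{|x|\le a_0W\}$ have free energy at least $\eps_0\sigma/2$. Let $w=\max(w(J,\eps),2a_0W)$.

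\begin{definition}
For $m\ge1$, the \emph{gate} $\cT_m$ is $\{u:0\le|u|\le L,\ |x(u)|\le mw\}$. Put
\[
X_m=\max_{|u|=0,\,|v|=L}F_{\cT_m}(u,v),\qquad Y_m=\max_{u,v}F_{\cT_m}(u,v).
\]
Also put $B=12mL$ and $N=3B+2L$.
\end{definition}

\begin{lemma}\label{gates}
For large $J$, all $m\ge1$ and all $y>0$:
\begin{enumerate}
\item $\Delta(z)\le CmR$ whenever $B\le|z|\le N$ and $|x(z)|\le3mw$.
\item Let $S=\{u:B\le|u|\le N-B,\ |x(u)|\le mw+1\}$. Then
\[
\bP\Big(\max_{u,v\in S}F(u,v)\ge y\Big)\le CmR/y .
\]
In particular, $\bP(X_m\ge y)\le CmR/y$.
\item $\bP(X_{m+2}\ge y-CR)\ge(1-4\eps)\,\bP(Y_m\ge y)$.
\item $\bP(Y_1\ge\eps_0^2J\sigma/4)\ge(\eps_0/2)^J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are $z^\pm$ with $|z^\pm|\le L$, $\pm x(z^\pm)\ge w/4$ and $c(z^\pm)\le CR$. This is Lemma \ref{width}(iv) if $w=w(J,\eps)$. Otherwise it is Lemma \ref{width}(i), since $J$ is large. Apply \eqref{conv} to $12mz^\pm$, and note that $\cE(N)\le38mR$.

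(ii) Let $P$ be an axis point of level $N$. By (i), for $u,v\in S$ each of $F(0,u)$ and $F(v,P)$ is at least $-CmR$ with probability at least $\frac12$. Use Lemma \ref{attach}, and then \eqref{max} for $F(0,P)$.

(iii) Join level $0$ to $u$, and $v$ to level $L$, by displacements that are axis points. With probability at least $1-2\eps$, such a connection has free energy at least $-R/\eps-1$ inside $\cT_{m+2}$. Apply Lemma \ref{attach}.

(iv) Concatenate $\lfloor\eps_0J\rfloor$ independent translates of the event that defines $a_0$.
\end{proof}

By (iv), a gate can gain order $J\sigma$, while connecting to it costs only order $J^{3/4}\sigma$. We will condition a gate to gain $H$. We need a value of $H$ at which the conditioned gate does not always overshoot, and at which two disjoint high paths are unlikely.

\begin{lemma}\label{select}
If $K$ is large and $J$ is large in terms of $K$, there are $m\le CJ$ and $H\ge KmR$ such that $\phi:=\bP(X_m\ge H)\ge e^{-CJ}$ and
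\begin{align}
\bP(Y_{m+3}\ge1.02H)&\le0.999\,\phi,\label{over}\\
\bP(Y_{m+3}\ge0.96H)^2&\le\eps\,\phi.\label{under}
\end{align}
\end{lemma}

\begin{proof}
For a pair $(m,H)$ with $m\ge10^4$, put $r=H/(mR)$ and $\psi=-\log\phi-\frac12\log r$. Call the pair admissible if $r\ge K$. By Lemma \ref{gates}(ii), $\phi\le C/r$. So for large $K$, admissible pairs have $\phi$ as small as we like and $\psi\ge1$. By Lemma \ref{gates}(iii) and (iv), we may start from a pair with $m=10^4$, $r\ge J^{1/4}/C$ and $-\log\phi\le CJ$.

From an admissible pair, make one of the following moves if possible. Both use Lemma \ref{gates}(iii) and $CR\le0.01H$.
\begin{itemize}
\item If \eqref{over} fails, move to $(m+5,1.01H)$. Then $\phi$ is multiplied by at least $0.998$, and $r$ by at least $1.009$. So $\psi$ drops by at least $0.002$.
\item If \eqref{under} fails, move to $(m+5,0.95H)$. The new probability is at least $(1-4\eps)\sqrt{\eps\phi}\ge\phi^{0.6}$, and $r$ is multiplied by at least $0.949$. The new $\psi$ is at most $0.6\psi-0.2\log r+0.03\le0.6\psi$.
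\end{itemize}
While the pairs stay admissible, there are at most $CJ$ moves. At most $1+\log(CJ)/\log(5/3)$ of them are of the second kind. Since $\log(1/0.949)/\log(5/3)<1/8$, we have $r\ge J^{1/8}/C$ throughout. For large $J$ admissibility is therefore never lost, and the process stops at a pair satisfying \eqref{over} and \eqref{under}. No move multiplies $\phi$ by less than $0.998$, so $\phi\ge e^{-CJ}$.
\end{proof}

Fix this $m$ and $H$. They may depend on $\ell$, but $m$ and $1/\phi$ are bounded as $\ell\to\infty$. To \emph{plant} a gate, start from an i.i.d.\ environment, which we call \emph{fresh}. Replace the labels of the edges inside $\cT_m$ by an independent sample conditioned on $X_m\ge H$. The planted environment has law $\bP(\,\cdot\mid X_m\ge H)$.

\begin{lemma}\label{wall}
With probability at least $1-2\eps$, the planted environment satisfies
\[
Q_{u,v}(\text{the path leaves }\cT_{m+3})=o(1),\qquad F(u,v)\le Y_{m+3}+1,
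\]
uniformly over $u\le v$ in $\cT_m$.
\end{lemma}

\begin{proof}
Let $P$ have level $0$ and offset in $((m+1)w,(m+1)w+1]$. Let $Q'$ be the fresh polymer measure from $P$ to its translate by an axis point of level $L$. With probability at least $1-\eps$, it gives mass $1-o(1)$ to paths that stay in the strip $mw<x\le(m+3)w$.

Let $\pi'$ be such a path. Let $\pi:u\to v$ have a first vertex $o$ with $x(o)>(m+3)w$. The two paths meet before and after $o$. Exchange their segments between the last meeting before $o$ and the first meeting after $o$. Both segments avoid $\cT_m$, so the planted weight of $\pi$ plus the fresh weight of $\pi'$ is preserved. The exchange is injective, because $o$ can be read off from the new $\pi'$. For $\beta=1$ it follows that
\[
Q_{u,v}(\text{exit on the right})\,Q'(\text{stay in the strip})\le Q'(\text{leave the strip}).
\]
For $\beta=\infty$, an exit would contradict the uniqueness of geodesics. The left side is treated alike. The bound on $F(u,v)$ follows from the bound on $Q_{u,v}$.
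\end{proof}

\subsection{Proof of Theorem \ref{diff}}

Suppose $d_-<d_+$.

\textbf{Step 1: the block.} A \emph{block} is an environment between levels $0$ and $N$. Let $P_1,P_2,P$ be axis points of levels $B$, $2B+L$ and $N$. Take a fresh block and plant the gates $P_1+\cT_m$ and $P_2+\cT_m$ independently. Call $P_i+\cT_{m+3}$ the \emph{enlarged gates}. Primes will refer to the fresh block. Between the gates lies the window $I=[B+L,2B+L]$ of levels.

If $\beta=1$, put $\lambda=B^{-2}$. If $\beta=\infty$, choose $0<\lambda\le B^{-2}$ so small that the following holds with probability $1-o(1)$: between any two ordered points of the enlarged gates, the planted geodesic beats every other path by more than $2\lambda N$. This is possible because the weights have no atoms. On this event the geodesics between such points are the same for the parameters $0$ and $\pm\lambda$.

\textbf{Step 2: insertion.} Take $k,n$ from Lemma \ref{pure}, with $j_0=B+L$. In an independent \emph{outer} environment, let $u^*$ maximize $F^\lambda(0,u)+F^\lambda(u,\text{level }n)$ over level $k$. The maximum $M_0$ is at least $F_n^\lambda-\beta^{-1}\log(n+1)$.

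Keep the outer edges below level $k$ and translate those above it by $P$. Fill the gap with the block, translated by $u^*$. If the fresh block is used, the resulting environment is i.i.d., because $u^*$ is independent of the block. If the planted block is used, its law has density at most $\phi^{-2}$ with respect to the i.i.d.\ law.

Let $\Gamma_+$ be the point-to-level polymer of length $n+N$ with parameter $\lambda$, using the planted block. Construct $\Gamma_-$ likewise with $-\lambda$, its own $k,n$ and outer environment, and the \emph{same} block. Sample the two paths independently given the environments, and describe both in the coordinates of the block. Since $\phi$ is bounded below, Lemma \ref{pure} gives
\begin{equation}\label{types}
B^{-1}f(\Gamma_\pm[I])\to d_\pm\quad\text{in probability}.
\end{equation}

\textbf{Step 3: little is gained outside the gates.} We treat $\Gamma_+$; the other path is handled in the same way. Let $M$ be the total free energy of the long system minus $M_0$. For $u$ in the block, let $\mathcal L(u)$ be the free energy from the start of the long system to $u$, and $\mathcal U(u)$ the free energy from $u$ to the last level. Normalize these by subtracting the two summands of $M_0$. Then $\mathcal L(0)=\mathcal U(P)=0$ and
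\begin{equation}\label{through}
M\ge\mathcal L(u)+F^\lambda(u,v)+\mathcal U(v).
\end{equation}
Inside the block, $|F^\lambda-F|\le1$.

With the fresh block, Lemma \ref{pure} gives $\bE M'\le1+\beta^{-1}\log(n+1)\le R$. Also $M'\ge F'(0,P)-1$. Hence $\bE(M')^+\le CmR$. For $u$ in a gate, \eqref{through} with $v=P$ and Lemma \ref{gates}(i) give
\[
\mathcal L'(u)\le\bE\big[M'\mid\text{outer environment, block below level }|u|\big]+CmR .
\]
Doob's inequality therefore bounds the maximum of $\mathcal L'$ over both gates. Revealing the block downwards bounds $\mathcal U'$ in the same way. Put $y=H/1000$. Using also Lemma \ref{gates}(ii), we find that outside an event of probability $C/K$,
\begin{equation}\label{outside}
M',\ \mathcal L'(u),\ \mathcal U'(v),\ F'(u,v)\le y\quad\text{for all }u,v\text{ in the union of the gates}.
\end{equation}

For a lower bound on $M$, go from $0$ to $P$ through the pairs of points that attain $X_m$ in the two planted gates. The three connecting slabs are independent of the gates. By Lemma \ref{gates}(i) and Markov's inequality, outside an event of probability $C/K$,
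\begin{equation}\label{inside}
M\ge2H-4y .
\end{equation}
We take $K$ so large that \eqref{outside} and \eqref{inside} hold for both systems with probability at least $1-\eps$.

\textbf{Step 4: both paths use both gates.} Sort the paths of a long system into classes according to their first and last vertices $u_i,v_i$ in each gate they visit. The number of classes is polynomial in $\ell$. So with probability $1-o(1)$ the class of the sampled path has free energy at least $M_0+M-y$.

Outside the segments $u_i\to v_i$, a path uses only edges on which the planted and fresh blocks agree. Thus \eqref{outside} and \eqref{inside} give
\[
\sum_{\text{visited gates }i}F(u_i,v_i)\ge2H-8y-O(1)\ge1.99H .
\]
By \eqref{over} and independence, with probability at least $10^{-6}$ both enlarged gates have $Y_{m+3}<1.02H$. Intersect this event with those of Step 3 and Lemma \ref{wall}. We obtain an event $\mathcal G$ of probability at least $10^{-6}-5\eps-o(1)$, determined by the environments and the two classes. On $\mathcal G$, each of $\Gamma_\pm$ visits both gates and
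\[
F(u_i^\pm,v_i^\pm)\ge0.965H\qquad(i=1,2).
\]

\textbf{Step 5: the paths meet in each gate.} Fix $i$. Given the environments and the classes, the segments of $\Gamma_+$ and $\Gamma_-$ from $u_i^\pm$ to $v_i^\pm$ are independent point-to-point polymers with parameters $\pm\lambda$. By the choice of $\lambda$ and Lemma \ref{wall}, on $\mathcal G$ we may replace them by polymers with parameter $0$ restricted to the enlarged gate. This changes probabilities by $o(1)$.

If $\beta=1$, give each path $\pi$ in the enlarged gate two independent Gumbel variables $\gamma_\pi^\pm$. If $\beta=\infty$, put $\gamma^\pm_\pi=0$. By Section \ref{sBK}, we can realize the two segments as the maximizers of $T+\gamma^\pm$ between their endpoints. On $\mathcal G$, up to probability $o(1)$, they certify the events
\[
\mathcal A^\pm=\{T(\pi)+\gamma^\pm_\pi\ge0.962H\text{ for some path $\pi$ in the enlarged gate}\}.
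\]
If the segments share no vertex, these certificates are disjoint.

The free energy of all paths in the enlarged gate is at most $Y_{m+3}+O(\log\ell)$. So under the i.i.d.\ law, $\bP(\mathcal A^\pm)\le\bP(Y_{m+3}\ge0.96H)+o(1)$. By the BK inequality and \eqref{under}, the planted probability of disjoint certificates is at most
\[
\phi^{-1}\,\bP(\mathcal A^+)\bP(\mathcal A^-)\le\eps+o(1).
\]
Let $\mathcal M$ be the event that $\Gamma_+$ and $\Gamma_-$ meet in both enlarged gates. We have shown that
\begin{equation}\label{meet}
\bP(\mathcal M)\ge10^{-6}-7\eps-o(1)\ge10^{-7}.
\end{equation}

\textbf{Step 6: the contradiction.} On $\mathcal M$, exchange the segments of the two paths between their first meetings in the two enlarged gates. This is an involution, and it exchanges $\Gamma_+[I]$ with $\Gamma_-[I]$. If $\beta=1$, it changes the product of the two polymer weights by a factor of at most $e^{4\lambda N}\le2$. If $\beta=\infty$, the two segments are equal on the event of Step 1. In both cases, with $d=\frac12(d_-+d_+)$,
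\[
\bP\big(\mathcal M,\ f(\Gamma_-[I])<dB\big)\le2\,\bP\big(f(\Gamma_+[I])<dB\big)+o(1).
\]
By \eqref{types}, the left side is $\bP(\mathcal M)-o(1)$ and the right side tends to $0$. This contradicts \eqref{meet}. \qed

\section{Application: Hoffman's Question}\label{s5}

\subsection{Convergence of Empirical Measures}

\begin{proof}[Proof of Theorem \ref{A}]
Let $q$ be dual to $h$. We may assume $|f|\le1$. By Theorem \ref{diff} with $f_e=f(U_e)$, the derivative $d=\Phi'(0)$ exists.

(i) Let $g_\lambda$ be the shape function of $\tau+\lambda f$, and let $\nu$ be any maximizer in \eqref{var}. Then
\[
\lambda\langle f,\nu\rangle\le g_\lambda(q)-g(q)\le\Phi(\lambda)\quad\text{for all }\lambda .
\]
Hence $\langle f,\nu\rangle=d$, and $g_\lambda(q)$ has derivative $d$ at $0$. Since $f$ is arbitrary, $\nu$ is unique.

(ii) Given $\delta>0$, choose $\lambda>0$ with $\Phi(\lambda)<\lambda(d+\delta)$. The length $n$ paths with $f(\pi)\ge(d+\delta)n$ have free energy at most $F^\lambda_n-\lambda(d+\delta)n$. Almost surely this is eventually below $-\delta'n$ for some $\delta'>0$. The same holds for the paths with $f(\pi)\le(d-\delta)n$. Since $F(0,\lfloor nq\rfloor)=o(n)$ a.s., both families have exponentially small polymer mass. The Borel--Cantelli Lemma gives $f(\pi_n)/n\to d$ a.s. A countable dense family of continuous $f$ then gives weak convergence.

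(iii) Since $F_n=o(n)$ a.s., the proof of (ii) applies to the centred point-to-level polymer, which is the polymer in field $h$. Finally, take $f_e=\mathbf 1\{e\text{ is horizontal}\}$. Every $\xi$ dual to $h$ satisfies $\lambda\xi_1\le\Phi(\lambda)$ for all $\lambda$. So $\xi_1=\Phi'(0)=q_1$.
\end{proof}

\subsection{Directions with Positive Fluctuation Exponent}

\begin{proof}[Proof of Theorem \ref{B}]
(i) We confine the polymer to a thin strip and then perturb the weights there, following Bates and Chatterjee \cite{bc}. Choose $a\ge1$ and a sequence $u\downarrow0$ with $\kappa_q(u)\ge u^a$. Put $n=\lceil u^{-4a}\rceil$, $z=\lfloor nq\rfloor$, $w=un+1$ and $S=\{v:0\le|v|\le n,\ |x(v)|\le w\}$.

The centred shape function is concave, homogeneous and non-positive, and it vanishes on the ray through $q$. Hence every $v\notin S$ with $0\le v\le z$ satisfies
\[
\bE F(0,v)+\bE F(v,z)\le-n\kappa_q(u)\le-n^{3/4}.
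\]
By \eqref{azuma}, a union bound and Lemma \ref{basic}(iii), $F_S(0,z)\ge F(0,z)-1$ with probability $1-o(1)$.

Mark each edge of $S$ independently with probability $p=\delta/\sqrt{nw}$, where $\delta>0$ is small and fixed. Note that $pn\to\infty$. Replace each marked weight by its maximum with an independent copy. The new law of one weight has density between $1-p$ and $1+p$ with respect to the old one. The second moment of the joint density is therefore at most $(1+p^2)^{Cnw}$. So the two environments are within $C\delta$ in total variation.

Let $Q(e)$ be the probability that the old polymer in $S$ uses $e$. By convexity, $F_S(0,z)$ increases by at least
\[
D=\sum_eQ(e)\cdot(\text{increase of the weight of }e).
\]
We claim there is $y_0$ with $\bP(\tau(U_e)>y_0)>0$ and $\sum_e\bE[Q(e);\,\tau(U_e)\le y_0]\ge n/C$. If $\beta=1$, any $y_0$ with $0<\bP(\tau(U_e)>y_0)<1$ will do, since changing the weight of $e$ changes $Q(e)$ by a bounded factor. If $\beta=\infty$, take $\bP(\tau(U_e)>y_0)=1/100$. A union bound shows that, with high probability, no path $0\to z$ has more than half its edges above $y_0$.

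It follows that $\bE D\ge pn/C$ and $\bE D^2\le C(pn)^2$. By the Paley--Zygmund inequality, $\bP(D\ge c_1pn)\ge c_1$ for some $c_1>0$ independent of $\delta$.

Suppose $\bE|F(0,z)|=o(pn)$ along a subsequence. Then the event $\{F(0,z)\ge c_1pn/2\}$ has probability $o(1)$ in the old environment and at least $c_1-o(1)$ in the new one. For small $\delta$ this contradicts the total variation bound. So $\bE|F(0,z)|\ge\sqrt{n/w}/C$, and $\chi(q)\ge1/(8a)$.

(ii) There are two edge-disjoint paths from $0$ to $(1,k)$. By the central limit theorem, $g(1,k)\ge(k+1)\bE\tau(U_e)+\sqrt k/C$ for large $k$, whereas $g(0,1)=\bE\tau(U_e)$. So $g$ has infinite slope at both axes, and every field has a dual direction.

The second derivative of the convex function $g^*$ is a measure $\mathfrak m$ of mass at most $1$. Let $\mathcal N$ be the set of $h$ such that, for every $\delta>0$, there are arbitrarily small $r$ with $\mathfrak m([h-r,h+r])>r^\delta$. By the Vitali covering lemma, $\mathcal N$ has finite $\delta$-dimensional Hausdorff measure for every $\delta>0$. So it has dimension zero.

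Let $h\notin\mathcal N$. Then $g^*$ is differentiable at $h$, so $h$ has a unique dual direction $q$. For some $\delta>0$ and all small $r$,
\[
g^*(h+r)\le g^*(h)+rq_1+r^{1+\delta}.
\]
Bound $g(q+(u,-u))$ using $g^*(h+r)$, and $g(q-(u,-u))$ using $g^*(h)$. This gives $\kappa_q(u)\ge ru-r^{1+\delta}$. With $r^\delta=u/2$ we get $\kappa_q(u)\ge(u/2)^{1+1/\delta}$. So $g$ is not infinitely flat at $q$, and (i) applies.
\end{proof}

\section{Extensions and Open Questions}\label{s6}

In the plane, for the weights considered here, what remains of Hoffman's question is the case $\chi(q)\le0$. Any polynomial lower bound on the fluctuations, or on $\kappa_q$, would remove it. By Theorem \ref{A}(iii), such a bound in all directions would also imply that $g$ is strictly concave.

There has been recent progress on the regularity of limit shapes. The preprint \cite{openai} proves strict convexity and differentiability for undirected exponential first-passage percolation. Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{jrs} prove differentiability for planar LPP with general vertex weights and announce strict concavity. We use none of these results. Strict concavity alone does not exclude infinite flatness, so a quantitative version would be needed here.

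The proof of Theorem \ref{diff} uses planarity in the convexity of $c$ and in Lemmas \ref{cross} and \ref{wall}. Does Theorem \ref{A} hold in higher dimensions? It also remains open whether grid entropy is strictly concave on all of $\mathcal R^q$, as asked in \cite{gatea}. We have shown this only at the measures $\nu_q$ of Theorem \ref{A}.

\end{document}
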